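\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the logarithmic bound on the second successive
minimum of a Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Jacobian of a compact Riemann surface of genus $g\ge 2$ determines a
Euclidean lattice of rank $2g$. Extending a theorem of Buser and Sarnak,
Muetzel proved that its first two successive minima satisfy
$m_1^2\le\log(4g-2)$ and $m_2^2\le 3.1\log(8g-7)$. We give a short proof that
uses no hyperbolic geometry. We cut the surface open to a round disk by
Strebel's theorem and glue the sides back in order of decreasing length. One
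energy integral and one count of the cycles of a permutation then give
$m_k^2\le\frac{2}{\pi}(2k-1)\log g+O(k)$ for all $k\le g$, with explicit
constants.
\end{abstract}

\section{Introduction}

A \textit{principally polarized abelian variety} (PPAV) is a complex torus
$\C^g/L$ together with a positive definite hermitian form whose imaginary part
is integral and unimodular on $L$. The form makes $L$ a Euclidean lattice of
rank $2g$ and covolume $1$. The \textit{$k$-th successive minimum} $m_k$ is
the least $r$ such that $L$ contains $k$ vectors of norm at most $r$ that are
linearly independent over $\R$.

Throughout, $S$ is a compact Riemann surface of genus $g\ge2$. Its
\textit{Jacobian} $J(S)$ is the PPAV whose lattice $L(S)$ consists of the real
harmonic $1$-forms with integer periods, normed by
\[
\|\omega\|^2=\int_S\omega\wedge *\omega .
\]
The Schottky problem asks which PPAVs are of this kind. Blichfeldt's bound
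\cite{bl}, valid for every lattice of rank $2g$ and covolume $1$, gives
\begin{equation}\label{eq:blich}
m_1^2\le\frac2\pi\,\big((g+1)!\big)^{1/g}\le\frac{g+3}{\pi},
\end{equation}
where the second step compares the geometric and arithmetic means of
$2,\dots,g+1$. Buser and Sarnak \cite{bs} found that linear growth does occur
among PPAVs, but that Jacobians satisfy
$m_1(J(S))^2\le\frac3\pi\log(4g-2)$. The main theorem of Muetzel
\cite[Theorem~1.2]{mu} carries this over to the second minimum.

\begin{thm}[Muetzel]\label{thm:main}
For every compact Riemann surface $S$ of genus $g\ge2$,
\[
m_1(J(S))^2\le\log(4g-2)\qquad\text{and}\qquad m_2(J(S))^2\le3.1\log(8g-7).
\]
\end{thm}

The proofs in \cite{bs} and \cite{mu} look for short non-separating hyperbolic
geodesics with wide collars. For two geodesics this takes a long analysis of
their relative positions. Balacheff, Parlier and Sabourau \cite{bps} combined
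collars with a systolic inequality for graphs and obtained
$m_k(J(S))^2\le C_\lambda\log(g+1)$ for $k\le\lambda g$, where $\lambda<1$.
Their constants are far too large to give Theorem~\ref{thm:main}. Recently
Buser, Makover and Muetzel \cite{bmm} adapted the collar method to translation
surfaces.

We deduce Theorem~\ref{thm:main} from the following estimate.

\begin{thm}\label{thm:k}
For every compact Riemann surface $S$ of genus $g\ge2$,
\[
m_1(J(S))^2\le\frac1\pi\big(2\log(6g-3)+3\big),
\]
and for $2\le k\le g$,
\[
m_k(J(S))^2\le\frac{2k-1}{\pi}\Big(2\log\frac{12g-6}{2k-1}+3\Big).
\]
\end{thm}

This lowers the coefficient of $\log g$ from $3/\pi$ to $2/\pi$ for $m_1^2$,
and from $3.1$ to $6/\pi=1.909\ldots$ for $m_2^2$. The bound of \cite{bps}
has the better dependence on $k$.

The proof involves no geodesics and no collars, and it treats all surfaces in
the same way. In place of the uniformization theorem we use Strebel's
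description of $S$ as a disk with glued sides. That description comes with no
estimate on the lengths of the sides, and we need none: we use only their
order. The one other input is Dirichlet's principle. To pass to
Theorem~\ref{thm:main} we also use \eqref{eq:blich}, for the first inequality
in genus $g\le7$ only.

Muetzel also bounds $m_1^2$ by $2.4382\ldots$ for hyperelliptic surfaces
\cite[Theorem~1.4]{mu}. A separate conformal argument of a few lines gives
slightly more.

\begin{thm}\label{thm:hyper}
If $S$ is hyperelliptic, then
$m_1(J(S))^2\le\pi/\log(2+\sqrt3)=2.385\ldots$
\end{thm}

\section{Relating the norm of lattice vectors to test functions on a disk}

Let $D$ be the open unit disk. We orient $\partial D$ counterclockwise and
measure distances on it by arc length. We use the case of one marked point of
Strebel's theorem on quadratic differentials with double poles
(\cite[\S23]{st}; see also \cite[\S2]{ko}), in the following form.

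\begin{thm}[Strebel]\label{thm:strebel}
There is a continuous surjection $\Phi:\overline D\to S$ that maps $D$
conformally onto the complement of a finite graph $G=\Phi(\partial D)$, whose
edges are analytic arcs and whose vertices have valence at least $3$. The
preimages of the vertices divide $\partial D$ into arcs, two over each edge.
These two arcs have equal length, and $\Phi$ identifies them by the isometry
that reverses their orientation.
\end{thm}

We call the arcs \textit{sides} and their endpoints \textit{corners}. If $G$
has $v$ vertices and $n$ edges, there are $2n$ sides and $2n$ corners. Euler's
formula and $3v\le2n$ give
\begin{equation}\label{eq:euler}
v=n+1-2g\qquad\text{and}\qquad n\le6g-3 .
\end{equation}
Number the pairs of glued sides $(s_1,s_1'),\dots,(s_n,s_n')$ so that their
lengths satisfy
\[
a_1\ge a_2\ge\dots\ge a_n>0 .
\]
Let $y_i,y_i'$ be the midpoints of $s_i,s_i'$. The chord from $y_i$ to $y_i'$
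is mapped by $\Phi$ to a closed curve $\lambda_i$ on $S$.

As in \cite{bs}, we bound harmonic forms by comparison with test forms. Let
$u$ be continuous on $\overline D$ and locally Lipschitz in $D$, with finite
energy $E(u)=\int_D|\nabla u|^2$. We call $u$ a \textit{test function} if
$u(x)-u(x')\in\Z$ whenever $\Phi(x)=\Phi(x')$. It then descends to a
continuous map $S\to\R/\Z$. This map is of class $W^{1,2}$, because energy is
conformally invariant and smooth arcs and points are removable for continuous
$W^{1,2}$ functions. So $du$ is a closed $L^2$ form on $S$ with integral
cohomology class. By Dirichlet's principle, the harmonic form
$\omega_u\in L(S)$ in this class satisfies
\begin{equation}\label{eq:dirichlet}
\|\omega_u\|^2\le E(u),\qquad\text{and}\qquad
\int_{\lambda_i}\omega_u=u(y_i')-u(y_i).
\end{equation}

Our test functions are built from trapezoids. The next lemma bounds the energy
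of a trapezoid in terms of its shape alone, however small it is.

\begin{lem}\label{lem:energy}
Let $I\subset\partial D$ be a closed arc of length $\ell\ge0$, and let $a>0$
satisfy $\ell+2a\le2\pi$. The harmonic function $u_I$ with boundary values
$\max\{0,\,1-\dist(\cdot,I)/a\}$ satisfies
\[
E(u_I)\le\frac1\pi\Big(2\log\Big(1+\frac\ell a\Big)+3\Big).
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Take $I=[-\ell/2,\ell/2]$ in the angular coordinate $\theta$. Write
$\langle\cdot\rangle$ for the average over $(x,y)\in[\ell/2,\ell/2+a]^2$. The
boundary function is the average of the indicator functions of the arcs
$[-x,x]$. It is even, and for $p\ge1$ the coefficient of $\cos p\theta$ in its
Fourier series is $b_p=\frac{2}{\pi p}\langle\sin px\rangle$. Hence
\[
E(u_I)=\pi\sum_{p\ge1}p\,b_p^2
=\frac4\pi\sum_{p\ge1}\frac{\langle\sin px\,\sin py\rangle}{p}
=\frac2\pi\Big\langle\log\frac{\sin\frac{x+y}2}{\sin\frac{|x-y|}2}\Big\rangle
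\le\frac2\pi\Big\langle\log\frac{x+y}{|x-y|}\Big\rangle .
\]
The third equality uses the $L^2$-convergent series
$\sum_{p\ge1}\frac{\cos p\theta}{p}=-\log|2\sin\frac\theta2|$. The inequality
holds because $(\sin z)/z$ decreases on $(0,\pi)$. Finally,
$\langle\log(x+y)\rangle\le\log(\ell+a)$ by concavity, and
\[
\langle\log|x-y|\rangle=\log a+\int_0^12(1-z)\log z\,dz=\log a-\frac32 .
\qedhere
\]
\end{proof}

\section{General upper bounds from the gluing pattern of the disk}

We glue the pairs of sides one at a time, longest first, and record the
process by permutations of the corners. Let $\sigma_0$ send each corner to the
next one on $\partial D$. Let $x_i,x_i'$ be the initial corners of $s_i,s_i'$.
Gluing $s_i$ to $s_i'$ identifies $x_i$ with $\sigma_0(x_i')$, and $x_i'$ with
$\sigma_0(x_i)$. For $t=1,\dots,n$, \textit{step $t$} is multiplication by a
transposition:
\[
\sigma_t=\sigma_{t-1}\circ(x_t\;x_t').
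\]

\begin{defi}
A \textit{cycle at time $t$} is an orbit $c$ of $\sigma_t$. We write $|c|$ for
its number of corners. Its \textit{weight} $w(c)$ is the number of the corners
$x_1,x_1',\dots,x_t,x_t'$ that it contains.
\end{defi}

The cycles at time $t$ may be pictured as the boundary curves of the disk with
a band attached along each of the first $t$ pairs of sides. Filtering a ribbon
graph by the size of its edges to locate short curves is familiar from the
study of degenerating surfaces; see \cite{lo,pm}. Here we apply this idea to a
fixed surface.

We have $\sigma_t(x_i)=\sigma_0(x_i)$ for $i>t$ and
$\sigma_t(x_i)=\sigma_0(x_i')$ for $i\le t$, and likewise with $x_i$ and
$x_i'$ exchanged. So at time $t$:
\begin{itemize}
\item[(A)] if $i>t$, the two endpoints of $s_i$ lie in one cycle, and so do
those of $s_i'$;
\item[(B)] if $i\le t$, each endpoint of $s_i$ lies in the same cycle as the
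endpoint of $s_i'$ to which it is glued.
\end{itemize}
At time $0$ there is one cycle. At time $n$ the cycles are the fibres of
$\Phi$ over the $v$ vertices. Their weights are the valences, and so are at
least $3$.

Recall the effect of a transposition on cycles. If $x_t$ and $x_t'$ lie in the
same cycle at time $t-1$, step $t$ is a \textit{split}: it divides that cycle
into two, one containing $x_t$ and the other $x_t'$. Otherwise step $t$ is a
\textit{merge}: it unites the two cycles containing $x_t$ and $x_t'$. In both
cases the total weight grows by $2$, and all other cycles keep their corners
and their weights. Step $1$ is a split, and from then on all weights are
positive.

If $r$ of the first $t$ steps are merges, then at time $t$ there are $1+t-2r$
cycles, of total weight $2t$. Therefore
\begin{equation}\label{eq:count}
\sum_{c\text{ at time }t}\big(w(c)-2\big)=4r-2 .
\end{equation}
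Comparing the number of cycles at time $n$ with \eqref{eq:euler}, we also see
that there are exactly $g$ merges in all. Each of them yields a lattice
vector.

\begin{lem}\label{lem:vector}
Suppose that step $t$ merges a cycle $c$ of weight $w$ with another cycle.
Then there is $\omega\in L(S)$ such that
\[
\int_{\lambda_i}\omega=0\ \text{ for } i<t,\qquad
\int_{\lambda_t}\omega=\pm1,\qquad
\|\omega\|^2\le\frac w\pi\Big(2\log\frac{|c|}{w}+3\Big).
\]
In particular, the vectors obtained from any set of distinct merges are
linearly independent.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:vector}]
Note that $t\ge2$. Remove from $\partial D$ the interiors of the sides
$s_i,s_i'$ with $i<t$. What remains is a disjoint union of closed arcs,
possibly single points, which we call \textit{gaps}. By (A), the corners of a
gap all lie in one cycle at time $t-1$. Exactly one of them, the last, is the
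initial corner of a removed side. Hence $c$ is the set of corners of exactly
$w$ gaps $I_1,\dots,I_w$. Let $\nu_h$ be the number of corners in $I_h$, so
that $\nu_1+\dots+\nu_w=|c|$.

Put $a=a_t$. The gap $I_h$ consists of $\nu_h-1$ sides of length at most $a$,
and it lies between two distinct sides of length at least $a$. So
Lemma~\ref{lem:energy} applies to $I_h$, with $1+\ell/a\le\nu_h$. Set
\[
u=\max\{u_{I_1},\dots,u_{I_w}\}.
\]
Almost everywhere, $\nabla u$ equals one of the $\nabla u_{I_h}$. With the
concavity of the logarithm this gives
\[
E(u)\le\sum_{h=1}^wE(u_{I_h})\le\frac1\pi\sum_{h=1}^w(2\log\nu_h+3)
\le\frac w\pi\Big(2\log\frac{|c|}w+3\Big).
\]

We check that $u$ is a test function. Since the removed sides have length at
least $a$, we have $u=1$ on $I_1,\dots,I_w$ and $u=0$ on all other gaps. So
$u$ is an integer at every corner and on every side that was not removed. On a
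removed side, $u=\max\{0,1-d/a\}$, where $d$ is the distance along the side to
its nearest endpoint in $c$, and $d=\infty$ if there is none. By (B), and
because the gluing is an isometry, $u$ takes equal values at glued points of
$s_i$ and $s_i'$ for $i<t$.

Thus \eqref{eq:dirichlet} applies, and $\omega=\omega_u$ has the stated norm
bound and has period $0$ on $\lambda_i$ for $i<t$. As step $t$ is a merge,
exactly one of $x_t,x_t'$ lies in $c$. So $u=1$ on one of $s_t,s_t'$ and $u=0$
on the other, and the period on $\lambda_t$ is $\pm1$. Linear independence
follows from the triangular form of these periods.
\end{proof}

It remains to find merges that involve a cycle of small weight.

\begin{lem}\label{lem:merges}
\begin{itemize}
\item[\textup{(i)}] Every cycle of weight $1$ at time $t$ contains, as a
subset, a cycle of weight $1$ that is merged at some step after time $t$.
\item[\textup{(ii)}] For $1\le k\le g$, at least $k$ merges involve a cycle of
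weight at most $2k-1$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:merges}]
(i) All weights at time $n$ are at least $3$, so a cycle of weight $1$ is
eventually merged or split. If it is split, the two pieces have positive
weights with sum $3$. One of them has weight $1$, and we continue with that
piece. This can only end in a merge.

(ii) Call such a merge \textit{light}. If all $g$ merges are light, we are
done. Otherwise let step $t+1$ be the first merge that is not light. It is
preceded by $r$ merges, all light, and we may assume $r<k$. At time $t$ there
are two cycles of weight at least $2k$. Let $q$ be the number of cycles of
weight $1$ at that time. They give the only negative terms in
\eqref{eq:count}, so
\[
4r-2\ge2(2k-2)-q,\qquad\text{and hence}\qquad q\ge4(k-r)-2\ge2(k-r).
\]
By (i), these $q$ disjoint cycles contain $q$ distinct cycles of weight $1$
that are merged after time $t$. A merge involves only two cycles, so there are
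at least $k-r$ light merges after time $t$, in addition to the $r$ earlier
ones.
\end{proof}

\section{Main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
At time $1$ there are two cycles, both of weight $1$. One of them has at most
$n\le6g-3$ corners. Lemma~\ref{lem:merges}(i) and Lemma~\ref{lem:vector} now
give the bound on $m_1$.

By Lemma~\ref{lem:merges}(ii) and Lemma~\ref{lem:vector} there are $k$
linearly independent vectors in $L(S)$, each coming from a cycle with
$w\le2k-1$ and $|c|\le2n\le12g-6$. The function
$w\mapsto w\big(2\log\frac{12g-6}{w}+3\big)$ increases on $[1,12g-6]$, which
gives the bound on $m_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $g\ge2$, we have $4g-2\le\frac23(8g-7)$ and $\log(8g-7)\ge\log9>2.1$.
Theorem~\ref{thm:k} with $k=2$ gives
\begin{align*}
m_2(J(S))^2&\le\frac6\pi\log(4g-2)+\frac9\pi
\le\frac6\pi\log(8g-7)+\frac{9-6\log\frac32}{\pi}\\
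&<2\log(8g-7)+2.1<3\log(8g-7).
\end{align*}

The difference $\log(4g-2)-\frac1\pi(2\log(6g-3)+3)$ increases with $g$. It is
positive at $g=8$, as $\log30>3.40$ and $\frac1\pi(2\log45+3)<3.38$. So
Theorem~\ref{thm:k} gives the bound on $m_1$ for $g\ge8$. For $2\le g\le7$
that bound holds for every lattice of rank $2g$ and covolume $1$, by
\eqref{eq:blich}. Indeed, $(g+3)/\pi<\log(4g-2)$ at $g=2$ and at $g=7$, since
$5/\pi<1.6<\log6$ and $10/\pi<3.2<\log26$, and hence in between by concavity.
\end{proof}

The last proof is a Euclidean version of the choice of a closest pair of
Weierstrass points in \cite{mu}. Passing through the hyperelliptic cover to
compute moduli of annuli is standard; see for instance \cite{fmv}.

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Let $f:S\to\C\cup\{\infty\}$ have degree $2$. After an affine change of
coordinate, $\pm1$ is a closest pair among the finite branch values. Every
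other finite branch value is at distance at least $2$ from both, so it lies
outside the ellipse $U=\{|z-1|+|z+1|<4\}$. Thus $f^{-1}(U)$ is the double
cover of $U$ branched exactly at $\pm1$. The map
$z=\frac12(\zeta+\zeta^{-1})$ satisfies $|z-1|+|z+1|=|\zeta|+|\zeta|^{-1}$, so
it identifies this cover with the annulus $R^{-1}<|\zeta|<R$, where
$R=2+\sqrt3$.

The core $f^{-1}([-1,1])$ of the annulus does not separate $S$, because its
complement is a double cover of a connected set with $2g>0$ branch points. The
function $\log|\zeta|/(2\log R)$, extended by the constant $\frac12$,
therefore defines a map $S\to\R/\Z$ with non-zero cohomology class. Its energy
is $\pi/\log R$, and Dirichlet's principle gives the theorem.
\end{proof}

\end{document}
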